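\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\d}{\,\mathrm{d}}

\title[Unique continuation for fractional $p$-Laplacian equations]{Strong unique continuation up to the boundary for sub-homogeneous fractional $p$-Laplacian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
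Strong unique continuation is proved, at interior and at boundary points, for sign-changing weak solutions to fractional $p$-Laplacian equations with a sub-homogeneous right-hand side. In particular, if $1<q<p\le 2$ and $s>\frac1q-\frac1p$, then no nontrivial solution of the Dirichlet problem for $(-\Delta_p)^su=\lambda|u|^{q-2}u$ in a $C^1$ or convex domain $\Omega\subset\R^n$ vanishes to infinite order at a point of $\overline\Omega$. The main tool is a monotonicity formula which does not rely on an extension problem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded open set, $n\ge1$, $p>1$, and $0<s<1$. We consider the equation
\begin{equation}\label{eq:main}
(-\Delta_p)^su(x):=2\,\mathrm{P.V.}\int_{\R^n}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+ps}}\d y=g(u(x)),
\end{equation}
where $g$ is continuous and $g(0)=0$. By the generalized Hopf's lemma of Ataei \cite[Cor.~1.2]{A}, a nontrivial non-negative solution in a Wiener regular set is positive and dominates a multiple of the torsion function, however singular $g$ is at the origin. This work concerns solutions which change sign, such as the higher eigenfunctions. For them, the counterpart of Hopf's lemma is strong unique continuation: a nontrivial solution should vanish only to finite order, in the interior as well as on the boundary.

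To state the results, we need two notions. We call $u$ a \emph{solution near} $x_0\in\overline\Omega$ if, in a ball centered at $x_0$, it is continuous, has finite energy, vanishes outside $\Omega$, and solves \eqref{eq:main} weakly inside $\Omega$, see Definition~\ref{def:solution}. Its \emph{vanishing order} is
\[
\cO_q(u,x_0):=\sup\Bigl\{\alpha\ge0:\ \int_{B(x_0,r)}|u|^q\d x=O(r^{n+q\alpha})\ \text{as } r\to0\Bigr\}.
\]
Whether this number is infinite does not depend on $q$.

The first and main result is about sub-homogeneous source terms. Assume that
\begin{equation}\label{eq:range}
1<q<\min\{p,2\},\qquad s>\frac1q-\frac1p,\qquad\text{and}\qquad q<\frac p2\ \text{ if } p>2.
\end{equation}
The last condition is void for $p\le2$ and for $p\ge4$. For $p\le2$ and $s\ge\frac12$, all $1<q<p$ are allowed.

\begin{thm}\label{thm:source}
Let \eqref{eq:range} hold. Assume that $g$ is H\"older continuous with exponent $q-1$ near the origin and that
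\begin{equation}\label{eq:g}
\lim_{t\to0^\pm}\frac{g(t)}{|t|^{q-2}t}=\lambda_\pm
\end{equation}
for constants $\lambda_\pm>0$. Let $x_0$ be a point of $\Omega$, or a boundary point near which $\Omega$ is of class $C^1$ or convex. If $u$ is a solution near $x_0$, then either $u=0$ a.e.\ in $\R^n$, or $\cO_q(u,x_0)<\infty$. In the second case,
\begin{equation}\label{eq:quant}
\cO_q(u,x_0)\le N_*\qquad\text{or}\qquad (q-1)\,\cO_q(u,x_0)\in\mathbb N,
\end{equation}
where $N_*$ depends only on $n,s,p,q$.
\end{thm}

For the Laplacian, unique continuation with a sublinear source is due to Soave and Weth \cite{SW}, and the strong form is due to R\"uland \cite{R2} and Soave and Terracini \cite{ST}. For the fractional Laplacian, linear equations are treated in \cite{FF,R1} and, at $C^{1,1}$ boundaries, in \cite{DFV}. Sublinear equations are treated at interior points by Tortone \cite{T}, with the vanishing order measured on the Caffarelli--Silvestre extension. These works use monotonicity formulas of Almgren or Weiss type, or Carleman estimates, all of which depend on $p=2$. For the local $p$-Laplacian, unique continuation is a well-known open problem when $n\ge3$, see \cite{M} for recent results in the plane.

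For the fractional $p$-Laplacian, the closest result is by Grube \cite{G}. He shows that a pointwise solution is zero if its negative moments at a point satisfy Carleman's condition, which requires an almost exponential decay, and he asks whether vanishing to infinite order is enough. Theorem~\ref{thm:source} gives a positive answer for sub-homogeneous sources. It includes the singular range $p<2$, applies to weak solutions, and holds on the boundary.

The second result is the analogue for absorption terms, whose proof is a shorter version of the same argument.

\begin{thm}\label{thm:absorption}
Assume one of the following:
\begin{enumerate}
\item[(i)] $1<q<p$, $q\le2$, and \eqref{eq:g} holds with $\lambda_\pm<0$;
\item[(ii)] $p>2$ and $g(t)=o(t)$ as $t\to0$. In this case, set $q:=2$.
\end{enumerate}
Then, the conclusions of Theorem~\ref{thm:source} hold for all $0<s<1$ at every $x_0\in\overline\Omega$ which is the vertex of a truncated open cone contained in $\Omega$.
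\end{thm}

Case (i) has no local counterpart, since a multiple of $(x_n)_+^{p/(p-q)}$ solves $\Delta_pu=|u|^{q-2}u$.

The last result is the application to the eigenvalue problem studied in \cite{A}.

\begin{cor}\label{cor:eigen}
Let $\lambda>0$ and let $u\in V_0^{s,p}(\Omega|\R^n)$ be a nonzero weak solution of $(-\Delta_p)^su=\lambda|u|^{q-2}u$ in $\Omega$. Assume either \eqref{eq:range} or $2<q\le p$. Then, $u$ has finite vanishing order at every point of $\Omega$. If $\Omega$ is of class $C^1$ or convex, the same holds at every point of $\partial\Omega$.
\end{cor}

Some cases remain open. For source terms with $q<2$, we do not cover $s\le\frac1q-\frac1p$, nor the range $\frac p2\le q<2<p$. We also do not treat a source with $q=2<p$, or the cases $q=p$ and $g=0$ when $p<2$.

The main difficulty in Theorem~\ref{thm:source} is that small solutions may oscillate very fast, so the right-hand side is not a perturbation. We turn these oscillations to our advantage. Because of them, the stress-energy tensor of $u$ behaves on average like a positive definite matrix, comparable to $|u|^q$ times the identity. The positivity has two sources. One is the sign of $p\int_0^tg-tg(t)$, whose role for the Laplacian was found in \cite{SW}. The other is a G\aa rding inequality for the nonlocal $p$-energy, which we derive from Schoenberg's embedding \cite{Sc}. Since the tensor is divergence free, it has a doubling property, as adjoint solutions of non-divergence equations do in the work of Fabes and Stroock \cite{FS}. The errors in this doubling property are superlinear in $u$. Iterating it, we improve vanishing to infinite order to a decay like $\exp(-c/r^2)$. We then conclude by an inversion and a moment problem, as in \cite{Ri,G}.

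The paper is organized as follows. Section~\ref{sec:prelim} contains the notation and the notion of solutions. In Section~\ref{sec:variation}, we justify domain variations for weak solutions. The monotonicity formula is derived in Section~\ref{sec:monotonicity}, and the two theorems are proved in Section~\ref{sec:ucp}. Finally, Section~\ref{sec:eigen} treats the eigenvalue problem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spaces}
We write $B_r:=B(0,r)$ and
\[
a:=n+ps,\qquad K(h):=|h|^{-a},\qquad J(t):=|t|^{p-2}t,\qquad G(t):=\int_0^tg.
\]
In double integrals, we use
\[
\bar w:=w(x)-w(y),\qquad \omega:=\frac{x-y}{|x-y|},\qquad \d\mu:=K(x-y)\d x\d y.
\]
Integrals without a domain are over the whole space, and $\|\cdot\|_p$ is the norm of $L^p(\R^n)$. Define
\[
[w]^p:=\iint|\bar w|^p\d\mu,\qquad \cE(w,\varphi):=\iint J(\bar w)\,\bar\varphi\d\mu.
\]
For a ball $B$, the space $V^{s,p}(B|\R^n)$ consists of the functions $w:\R^n\to\R$ with $w\in L^p(B)$ and $\iint_{B\times\R^n}|\bar w|^p\d\mu<\infty$. They satisfy $\int|w|^p(1+|y|)^{-a}\d y<\infty$. The completion of $C_0^\infty(\Omega)$ with respect to $[\,\cdot\,]$ is $V_0^{s,p}(\Omega|\R^n)$.

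\subsection{Elementary inequalities}
Let $\iota:=1$ if $p>2$. If $p\le2$, the terms containing $\iota$ are omitted. For $t,t'\in\R$, we have
\begin{align}
\tfrac1p|t'|^p-\tfrac1p|t|^p-J(t)(t'-t)&\ge c\,(|t|+|t'|)^{p-2}|t-t'|^2,\label{eq:convex}\\
t\,\bigl(J(t-t')+J(t')\bigr)&\ge c\,\iota\,t^2|t'|^{p-2}\ge 0,\label{eq:monotone}\\
|J(t-t')+J(t')|&\le C\bigl(|t|^{p-1}+\iota|t||t'|^{p-2}\bigr),\label{eq:taylor1}\\
\bigl||t-t'|^p-|t'|^p+p\,tJ(t')\bigr|&\le C\bigl(|t|^{p}+\iota\,t^2|t'|^{p-2}\bigr).\label{eq:taylor2}
\end{align}
We also need the Nash-type inequality
\begin{equation}\label{eq:nash}
\|w\|_p\le C[w]^{1-\gamma}\|w\|_q^{\gamma},\qquad \gamma:=\frac{s}{s+n(\frac1q-\frac1p)},\quad 1<q<p.
\end{equation}
Indeed, the average $w_\ell$ of $w$ over balls of radius $\ell$ satisfies $\|w-w_\ell\|_p\le C\ell^s[w]$ and $\|w_\ell\|_p\le C\ell^{-n(1/q-1/p)}\|w\|_q$, and one optimizes in $\ell$.

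\subsection{Notion of solutions}

\begin{defn}\label{def:solution}
A function $u$ is a solution near $x_0\in\overline\Omega$ if there is a ball $B$ centered at $x_0$ such that $u\in V^{s,p}(B|\R^n)\cap C(B)$, $u=0$ in $B\setminus\Omega$, and
\begin{equation}\label{eq:weak}
\cE(u,\varphi)=\int g(u)\varphi\d x\qquad\text{for all }\varphi\in C_0^\infty(\Omega\cap B).
\end{equation}
\end{defn}

Then, \eqref{eq:weak} holds for every continuous $\varphi$ with compact support in $B$, such that $[\varphi]<\infty$ and $\varphi=0$ outside $\Omega$. To see this, note that $(|\varphi|-\epsilon)_+\operatorname{sgn}\varphi$ has compact support in $\Omega\cap B$, so it can be mollified. As $\epsilon\to0$, it converges to $\varphi$ uniformly and, by dominated convergence, with respect to $[\,\cdot\,]$.

In Sections \ref{sec:variation}--\ref{sec:ucp}, $u$ is a solution as in Theorem~\ref{thm:source} or Theorem~\ref{thm:absorption}, which is not zero a.e. In all cases, $1<q\le2$ and $q<p$. We take $x_0=0$ and write $\cO:=\cO_q(u,0)$. We assume $u(0)=0$, since otherwise $\cO=0$. After shrinking $B=B_R$, we have $R\le1$,
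\[
|u|\le1\quad\text{and}\quad |g(u)|\le C|u|^{q-1}\quad\text{in }B_R,\qquad \cC\cap B_R\subset\Omega,
\]
where $\cC$ is a nonempty open cone with vertex at $0$. The constants $C,c>0$ may depend on $n,s,p,q,u,g,\Omega$, and the parameter $\tau$ introduced in Section~\ref{sec:monotonicity}. Unless otherwise stated, they do not depend on radii or on other exponents.

In the setting of Theorem~\ref{thm:source}, we can also assume that $g$ is $(q-1)$-H\"older continuous on an interval containing $u(B_R)$, and that:
\begin{enumerate}
\item[(G1)] $x+h\in\Omega$ for all $x\in\Omega\cap B_R$ and $h\in\cC\cap B_R$.
\item[(G2)] For every $\epsilon\in(0,1)$, there is $z\in\R^n$ with $|z|\le\epsilon$ such that, for all small $\rho$, the half-open segment $[x,\rho z)$ lies in $\Omega$ whenever $x\in\Omega\cap B(\rho z,\rho)$.
\end{enumerate}
Property (G1) holds at interior points and near every Lipschitz boundary. For (G2), take $z=0$ in the interior case and in the convex case. In the $C^1$ case, write $\Omega=\{f>0\}$ near $0$, where $f\in C^1$ and $\nabla f(0)=e_n$, and take $z=\epsilon e_n$. At the points $x\in B_{2\rho}$ with $f(x)=0$, we have $\nabla f(x)\cdot(\rho z-x)=\epsilon\rho+o(\rho)>0$. Hence, a segment moving towards $\rho z$ cannot leave $\Omega$.

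\section{Domain variations}\label{sec:variation}

For a vector field $Z\in C^1_0(B_R;\R^n)$, define $\cD(w,Z):=\iint|\bar w|^p\,\Gamma_Z\d x\d y$, where
\begin{align*}
\Gamma_Z(x,y)&:=\dv_x\bigl(Z(x)K(x-y)\bigr)+\dv_y\bigl(Z(y)K(x-y)\bigr)\\
&\phantom{:}=K(x-y)\Bigl(\dv Z(x)+\dv Z(y)-a\,\frac{\bar Z\cdot\omega}{|x-y|}\Bigr).
\end{align*}
The following is a local Pohozaev inequality. For locally Lipschitz $g$, $C^2$ domains, and $s>\frac12-\frac1p$, a Pohozaev identity is proved in \cite{O}. We use the localized translations of Savar\'e \cite{Sa}, which were adapted to the fractional $p$-Laplacian in \cite{BLN}.

\begin{prop}\label{prop:variation}
In the setting of Theorem~\ref{thm:source}, there is $R_1\in(0,R)$ with the following property. If $Z\in C_0^1(B_{R_1};\R^n)$ and $(\id+tZ)(\Omega)\subset\Omega$ for all small $t>0$, then
\[
\cD(u,Z)\ge p\int G(u)\dv Z\d x.
\]
\end{prop}

\begin{proof}
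\emph{Step 1.} Let $Z\in C_0^1(B_R;\R^n)$, $\|DZ\|_\infty\le\frac12$, and assume that the diffeomorphism $\Phi:=\id+Z$ maps $\Omega$ into itself. Set $u_Z:=u\circ\Phi^{-1}$. Then, $u_Z-u$ is an admissible test function in \eqref{eq:weak}. By the H\"older continuity of $g$,
\[
\cE(u,u_Z-u)=\int_{B_R}\bigl(G(u_Z)-G(u)\bigr)\d x+O\bigl(\|u_Z-u\|_q^q\bigr).
\]
Let $Q:=(\R^n\times\R^n)\setminus(B_R^c\times B_R^c)$. A change of variables gives
\begin{align*}
\iint_Q\bigl(|\overline{u_Z}|^p-|\bar u|^p\bigr)\d\mu&=\cD(u,Z)+O(\|DZ\|_\infty^2),\\
\int_{B_R}\bigl(G(u_Z)-G(u)\bigr)\d x&=\int G(u)\dv Z\d x+O(\|DZ\|_\infty^2).
\end{align*}
Hence, by \eqref{eq:convex},
\begin{equation}\label{eq:bregman}
\begin{aligned}
&c\iint_Q(|\bar u|+|\overline{u_Z}|)^{p-2}|\overline{u_Z}-\bar u|^2\d\mu\\
&\qquad\le\frac1p\cD(u,Z)-\int G(u)\dv Z\d x+C\|DZ\|_\infty^2+C\|u_Z-u\|_p^q.
\end{aligned}
\end{equation}

\emph{Step 2.} Write $\Delta_hw:=w(\cdot+h)-w$. We call $\beta\in(0,1)$ good if $\|\Delta_hu\|_{L^p(B')}\le C|h|^\beta$ for all small $h$ and some ball $B'$ centered at $0$. In this step, $B'$ may shrink from line to line and the constants may depend on $\beta$. Since $u\in W^{s,p}(B_R)$, the exponent $s$ is good.

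If $\beta$ is good and $Z$ as in Step 1 is supported in $B'$, then
\begin{equation}\label{eq:composition}
\|u_Z-u\|_p\le C\|Z\|_\infty^\beta
\end{equation}
when $t:=\|Z\|_\infty$ is small. Indeed, the mollification $u^t$ at scale $t$ satisfies $\|u-u^t\|_{L^p(B')}+t\|\nabla u^t\|_{L^p(B')}\le Ct^\beta$, and the maps $\id+\sigma Z$, $0\le\sigma\le1$, are uniformly bi-Lipschitz.

We claim that some $\beta>\frac1q$ is good. Suppose that $\beta\le\frac1q$ is good. Let $0\le\chi\le1$ be a smooth cutoff, supported in $B'$ and equal to $1$ near $0$. Let $h\in\cC$ and $|h|\le t$, with $t$ small. By (G1), Step 1 applies to $Z=\chi h$, and $u_Z=u(\cdot-h)$ near $0$. The right-hand side of \eqref{eq:bregman} is at most $C(t+t^{\beta q})\le Ct^{\beta q}$. Keeping only the pairs with $|x-y|<t$ on the left, we get
\[
t^{-n}\int_{|k|<t}\int_{B'}\bigl(|\Delta_ku(x)|+|\Delta_ku(x-h)|\bigr)^{p-2}|\Delta_k\Delta_{-h}u(x)|^2\d x\d k\le Ct^{ps+\beta q}.
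\]
If $p\ge2$, the integrand dominates $|\Delta_k\Delta_{-h}u|^p$. If $p<2$, we use H\"older's inequality with the exponents $\frac2p,\frac2{2-p}$ and the fact that $\beta$ is good. In both cases,
\begin{equation}\label{eq:second}
t^{-n}\int_{|k|<t}\|\Delta_k\Delta_{-h}u\|_{L^p(B')}^p\d k\le Ct^{p\beta'},\qquad\beta':=\beta+\frac{ps-(p-q)\beta}{\max\{p,2\}}.
\end{equation}
Every $h\in\R^n$ is a difference of two vectors in $\cC$ of length at most $C|h|$. So, by the triangle inequality, \eqref{eq:second} holds for all $|h|\le t$. Now, apply the identity $\Delta_hw=\Delta_kw+(\Delta_{h-k}w)(\cdot+k)$ to $w=\Delta_hu$ and average over $|k|<|h|$. This yields $\|\Delta_h^2u\|_{L^p(B')}\le C|h|^{\beta'}$. Iterating $2\Delta_h=\Delta_{2h}-\Delta_h^2$, we find that every exponent in $(0,\beta']\cap(0,1)$ is good. By \eqref{eq:range},
\[
ps-(p-q)\beta\ge p\Bigl(s-\frac1q+\frac1p\Bigr)>0.
\]
Thus, $\beta'-\beta$ is bounded from below, and the claim follows after finitely many steps.

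\emph{Step 3.} Let $B_{R_1}$ be a ball for which \eqref{eq:composition} holds with some $\beta>\frac1q$. Apply \eqref{eq:bregman} to $tZ$. The left-hand side is non-negative, and the last two terms are $o(t)$. Dividing by $t$ and letting $t\to0$ completes the proof.
\end{proof}

\section{Monotonicity formula}\label{sec:monotonicity}

Fix $\tau\in(1,2]$. For $0<r<R$, set $r_i:=\tau^{-i}r$ and
\begin{align*}
E(r)&:=\int_{B_r}|u|^q\d x,& F_r(x)&:=\int_{|y|>r}J(u(y))K(x-y)\d y,\\
\Theta(r)&:=\sup_{B_{r_1}}\bigl(|F_r|+r|\nabla F_r|\bigr),& T(r)&:=\bigl(\Theta(r)+\Theta(r_2)\bigr)\int_{B_r}|u|\d x.
\end{align*}
Note that $F_r$ is a signed tail. Its cancellations will be essential in Section~\ref{sec:ucp}. Let $M(r):=E(r)+T(r)$. Choose $\zeta\in C_0^\infty(B_{r_1})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{r_2}$, and $|\nabla\zeta|\le C/r$. Define
\[
v:=u\zeta,\qquad e(x):=\int|v(x)-v(y)|^pK(x-y)\d y.
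\]

First, we need a version of the Caccioppoli inequality of \cite{DKP} which keeps the sign of the tail.

\begin{lem}\label{lem:cacc}
We have
\begin{equation}\label{eq:cacc}
\begin{aligned}
&c[v]^p+c\,\iota\int\zeta^pu^2\d x\int_{|y|>r}|u|^{p-2}K\d y-\int\zeta^pug(u)\d x\\
&\qquad\le Cr^{-ps}\int_{B_r}|u|^p\d x+2\Theta(r)\int_{B_r}|u|\d x.
\end{aligned}
\end{equation}
In particular, $[v]^p\le Cr^{-ps}M(r)$. Moreover, there is $\delta>0$, depending only on $n,s,p,q$, such that
\begin{equation}\label{eq:superlinear}
\|v\|_p^p+[v]^{p-1}\|v\|_p+[v]^{p/2}\|v\|_p^{p/2}\le Cr^{-ps}M(r)^{1+\delta}\qquad\text{if } M(r)\le1.
\end{equation}
If $q<2<p$, the same bound holds for $\|v\|_2^2$.
\end{lem}

\begin{proof}
Test \eqref{eq:weak} with $u\zeta^p$. By Young's inequality,
\[
J(\bar u)\,\overline{u\zeta^p}\ge c|\bar v|^p-C\bigl(|u(x)|^p+|u(y)|^p\bigr)|\bar\zeta|^p.
\]
We integrate this over $B_r\times B_r$. The last term contributes at most $Cr^{-ps}\int_{B_r}|u|^p$, and so does the part of $[v]^p$ outside $B_r\times B_r$. The rest of $\cE(u,u\zeta^p)$ equals
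\[
2\int\zeta^p(x)\int_{|y|>r}u(x)\bigl(J(\bar u)+J(u(y))\bigr)K(x-y)\d y\d x-2\int u\zeta^pF_r\d x.
\]
Now, \eqref{eq:cacc} follows from \eqref{eq:monotone} and $K(x-y)\ge2^{-a}K(y)$. Since $|u|^p+|ug(u)|\le C|u|^q$ in $B_R$, we obtain the bound for $[v]$. Then, \eqref{eq:nash} gives
\[
\|v\|_p\le Cr^{-s}M(r)^{\frac1p+\gamma(\frac1q-\frac1p)},
\]
which implies \eqref{eq:superlinear}. The last statement follows by interpolating $L^2$ between $L^q$ and $L^p$.
\end{proof}

Set $\nu:=\min\{p-1,q\}$, so that $\nu>q-1$. We decrease $\delta$ until $\delta\le1$ and $1+\delta\le\frac{1+\nu}q$, and define the remainder
\[
\cR(r):=T(r)+r^{-2ps}M(r)^{1+\delta}.
\]
Up to this remainder, the equation and the domain variations see only the function $v$.

\begin{lem}\label{lem:local}
Let $q<2$ and $M(r)\le1$. Let $\psi$ be a Lipschitz function and $Z$ a $C^2$ vector field, both supported in $\overline{B_{r_3}}$, such that
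\[
|\psi|+r|\nabla\psi|+r^{-1}|Z|+|DZ|+r|D^2Z|\le C.
\]
Then,
\begin{align}
\int e\,\psi\d x&=\int ug(u)\psi\d x+O(\cR(r)),\label{eq:outer}\\
\cD(u,Z)&=2\int e\dv Z\d x-a\iint|\bar v|^p\,\omega\cdot DZ(x)\omega\d\mu+O(\cR(r)).\label{eq:inner}
\end{align}
\end{lem}

\begin{proof}
Let $S:=B_{r_3}\times B_{r_2}^c$. On $S$, we have $|x-y|\ge c|y|\ge cr$. Hence,
\[
\iint_S\bigl(|v(x)|^p+|v(y)|^p+\iota\,v(x)^2|u(y)|^{p-2}\bigr)\d\mu\le Cr^{-ps}\bigl(\|v\|_p^p+\iota\|v\|_2^2\bigr)\le C\cR(r).
\]
Since $u=v$ in $B_{r_2}$, this and \eqref{eq:taylor1} give
\begin{align*}
\cE(u,u\psi)-\cE(v,v\psi)&=2\iint_S(u\psi)(x)\bigl(J(\bar u)-J(\bar v)\bigr)\d\mu\\
&=-2\int u\psi F_{r_2}\d x+O(\cR(r))=O(\cR(r)).
\end{align*}
Next, $|\dv_x(Z(x)K(x-y))|\le CK(x-y)$ on $S$, and $\dv_x(Z(x)K(x-y))$ has zero integral in $x$. So, we may subtract $|u(y)|^p$ and use \eqref{eq:taylor2} to get
\begin{align*}
\cD(u,Z)-\cD(v,Z)&=2\iint_S\bigl(|\bar u|^p-|u(y)|^p-|\bar v|^p\bigr)\dv_x\bigl(Z(x)K(x-y)\bigr)\d x\d y\\
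&=-2p\int u\dv(ZF_{r_2})\d x+O(\cR(r))=O(\cR(r)).
\end{align*}
Finally, let $d:=\min\{1,|x-y|/r\}$. We have
\begin{align*}
J(\bar v)\,\overline{v\psi}&=|\bar v|^p\psi(x)+O\bigl(|\bar v|^{p-1}|v(y)|\,d\bigr),\\
\Gamma_Z&=K(x-y)\bigl(2\dv Z(x)-a\,\omega\cdot DZ(x)\omega+O(d)\bigr).
\end{align*}
By H\"older's inequality and \eqref{eq:superlinear},
\[
\iint|\bar v|^{p-1}\bigl(|v(x)|+|v(y)|\bigr)\,d\d\mu\le Cr^{-s}[v]^{p-1}\|v\|_p\le C\cR(r).
\]
Together with \eqref{eq:weak} for $\varphi=u\psi$, this proves both identities.
\end{proof}

The next lemma is the G\aa rding inequality. It says that, for $p\le2$, every direction carries at least the fraction $\frac1{n+ps}$ of the energy, up to lower order terms.

\begin{lem}\label{lem:garding}
Let $p\le2$, $M(r)\le1$, and let $b$ be a Lipschitz vector field with $|b|+r|Db|\le C$. Then,
\[
a\iint|\bar v|^p\,(b(x)\cdot\omega)^2\d\mu\ge\int e\,|b|^2\d x-C\cR(r).
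\]
\end{lem}

\begin{proof}
Since $ps<2$, there is $c_0>0$ such that, for every invertible matrix $A$,
\[
\int(1-\cos(\xi\cdot h))\,K(A^{-1}h)\,|\det A|^{-1}\d h=c_0|A^T\xi|^{ps}.
\]
Differentiating at the identity matrix, we obtain
\[
\int(1-\cos(\xi\cdot h))\Bigl(a\frac{h_ih_j}{|h|^2}-\delta_{ij}\Bigr)K(h)\d h=c_0\,ps\,|\xi|^{ps-2}\xi_i\xi_j.
\]
Hence, by Plancherel's theorem, every $W\in H^{ps/2}(\R^n;\R^n)$ satisfies
\[
\iint\bigl(a(\bar W\cdot\omega)^2-|\bar W|^2\bigr)\d\mu=c\int|\xi|^{ps-2}|\xi\cdot\widehat W(\xi)|^2\d\xi\ge0.
\]
Take $W=bU$ with a scalar $U\in H^{ps/2}(\R^n)$. Then, $\bar W=b(x)\bar U+U(y)\bar b$ and $\int|\bar b|^2K(x-y)\d x\le Cr^{-ps}$. Therefore,
\begin{equation}\label{eq:gardingU}
\begin{aligned}
&\iint|\bar U|^2\bigl(a(b(x)\cdot\omega)^2-|b(x)|^2\bigr)\d\mu\\
&\qquad\ge-Cr^{-ps/2}\|\bar U\|_{L^2(\mu)}\|U\|_2-Cr^{-ps}\|U\|_2^2.
\end{aligned}
\end{equation}
If $p=2$, we take $U=v$. If $p<2$, we use Schoenberg's formula
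\[
|t-t'|^p=c_p\int_0^\infty\bigl((\cos\sigma t-\cos\sigma t')^2+(\sin\sigma t-\sin\sigma t')^2\bigr)\frac{\mathrm d\sigma}{\sigma^{1+p}}.
\]
The functions $U=\cos(\sigma v)-1$ and $U=\sin(\sigma v)$ belong to $H^{ps/2}(\R^n)$, because they are bounded, have compact support, and $|\bar U|^2\le C|\sigma\bar v|^p$. We add the inequalities \eqref{eq:gardingU} for these two functions and integrate in $\sigma$, using the Cauchy--Schwarz inequality. In both cases,
\[
\iint|\bar v|^p\bigl(a(b(x)\cdot\omega)^2-|b(x)|^2\bigr)\d\mu\ge-Cr^{-ps/2}[v]^{p/2}\|v\|_p^{p/2}-Cr^{-ps}\|v\|_p^p.
\]
The lemma now follows from \eqref{eq:superlinear}.
\end{proof}

Now, we prove the monotonicity formula. In the setting of Theorem~\ref{thm:source}, let $z$ be given by (G2) for $\epsilon=\frac12(1-\frac1\tau)$. For small $\rho$, define
\[
X:=\frac x\rho-z,\qquad\eta:=(1-|X|^2)_+,\qquad H(\rho):=\int ug(u)\,\eta^3\d x.
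\]
Note that $\eta$ is supported in $\overline{B_{\tau\rho}}$ and $\eta\ge c$ on $B_{\rho/\tau}$.

\begin{prop}\label{prop:monotonicity}
In the setting of Theorem~\ref{thm:source}, there is $L>0$, depending only on $n,s,p,q$, such that
\[
\rho H'(\rho)\le LH(\rho)+C\cR(r),\qquad\rho=\tau^{-4}r,
\]
for all small $r$ with $M(r)\le1$.
\end{prop}

\begin{proof}
Let $\theta:=1$ if $p\le2$ and $\theta:=0$ if $p>2$. By \eqref{eq:range}, we have $\kappa:=\frac pq-2+\theta>0$. By \eqref{eq:g}, $G(t)/(tg(t))\to\frac1q$ as $t\to0$. So, for small $r$,
\begin{equation}\label{eq:pressure}
pG(u)-(2-\theta)ug(u)\ge\frac\kappa2\,ug(u),\qquad 0\le G(u)\le ug(u)\qquad\text{in }B_r.
\end{equation}
Take $Z:=-\rho\,\eta^3X$ and $b:=\eta X$. Then,
\[
DZ=-\eta^3I+6\,b\otimes b,\qquad\dv Z=-n\eta^3+6|b|^2.
\]
The field $Z$ points towards $\rho z$. Hence, Proposition~\ref{prop:variation} applies by (G2). Combining it with \eqref{eq:inner}, we get
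\[
p\int G(u)\dv Z\d x\le\int e\,\bigl((ps-n)\eta^3+12|b|^2\bigr)\d x-6a\iint|\bar v|^p(b(x)\cdot\omega)^2\d\mu+C\cR(r).
\]
We estimate the double integral by Lemma~\ref{lem:garding} if $p\le2$, and we drop it if $p>2$. After that, \eqref{eq:outer} allows us to replace $e$ by $ug(u)$. The result is
\[
6\int\bigl(pG(u)-(2-\theta)ug(u)\bigr)|b|^2\d x\le\int\bigl(npG(u)+(ps-n)ug(u)\bigr)\eta^3\d x+C\cR(r).
\]
By \eqref{eq:pressure}, it follows that
\[
3\kappa\int ug(u)|b|^2\d x\le(np+ps)H(\rho)+C\cR(r).
\]
Finally, since $\eta^2=\eta^3+|b|^2$, we have
\[
\rho\,\partial_\rho\eta^3=6\eta^2X\cdot(X+z)\le6|b|^2+6\eta^2=12|b|^2+6\eta^3.
\]
This proves the proposition with $L=6+4(np+ps)/\kappa$.
\end{proof}

The following consequence is common to both theorems. In the setting of Theorem~\ref{thm:absorption}, we put $L:=1$.

\begin{prop}\label{prop:improve}
Assume that $n+q\cO>L$. For every $\tau\in(1,2]$, there are $C$ and $r_*\in(0,R)$ with the following property. Let $r\le r_*$, $N\ge L+1$, and $A>0$. If $M(t)\le1$ and $\cR(t)\le At^N$ for all $0<t\le r$, then
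\[
E(\tau^{-5}r)\le CAr^N.
\]
\end{prop}

\begin{proof}
In the setting of Theorem~\ref{thm:source}, we have $cE(\rho/\tau)\le H(\rho)\le CE(\tau\rho)$ for small $\rho$. In particular, $\rho^{-L}H(\rho)\to0$ as $\rho\to0$. Integrating Proposition~\ref{prop:monotonicity}, we obtain
\[
H(r_4)\le Cr^L\int_0^r\cR(t)\,t^{-L-1}\d t\le CAr^N.
\]
In the setting of Theorem~\ref{thm:absorption}, we use \eqref{eq:cacc} with $r_2$ in place of $r$. Its right-hand side is at most $Cr^{-ps}\|v\|_p^p+2T(r)\le C\cR(r)$. For small $r$, its left-hand side is at least $cE(r_4)$. In case (i), this holds because $-ug(u)\ge c|u|^q$. In case (ii), it holds because $ug(u)=o(u^2)$, while $\int_{|y|>r_2}|u|^{p-2}K\d y\ge c$ as $u$ is not zero a.e. Hence, $E(r_5)\le E(r_4)\le CAr^N$.
\end{proof}

\section{Strong unique continuation}\label{sec:ucp}

It remains to control the signed tail. For $|x|<|y|$, expand $K(x-y)=\sum_{k\ge0}K_k(x,y)$, where $K_k$ is a homogeneous polynomial of degree $k$ in $x$. The Gegenbauer polynomials satisfy $|C_k^{(\lambda)}|\le C_k^{(\lambda)}(1)\le C(1+k)^{2\lambda-1}$ on $[-1,1]$. Applying this to $|x-y|^{-a}$ and to $\nabla_xK(x-y)=-a(x-y)|x-y|^{-a-2}$, we get
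\begin{equation}\label{eq:gegenbauer}
|K_k(x,y)|+|x||\nabla_xK_k(x,y)|\le C(1+k)^{a+1}|x|^k|y|^{-a-k}.
\end{equation}
For real $m\ge0$ and integers $k\ge0$, define
\[
I_m:=\int|u(y)|^{p-1}|y|^{-a-m}\d y,\qquad P_k(x):=\int J(u(y))K_k(x,y)\d y.
\]
The polynomial $P_k$ is well defined if $I_m<\infty$ for some $m\ge k$. By $|u|\le1$ in $B_R$, H\"older's inequality, and an integration by parts in the radial variable,
\begin{align}
\int_{B_t}|u|^{p-1}\d x&\le Ct^{n(1-\nu/q)}E(t)^{\nu/q}\qquad\text{for } t\le R,\label{eq:holder}\\
I_m&\le CR^{-m}+(a+m)\int_0^Rt^{-a-m-1}\int_{B_t}|u|^{p-1}\d x\d t.\label{eq:Im}
\end{align}
In particular, $I_m<\infty$ for $m<\nu\cO-ps$.

\begin{lem}\label{lem:tail}
If $I_m<\infty$, then $\widetilde F_r:=F_r-\sum_{k<m}P_k$ satisfies
\[
|\widetilde F_r|+r|\nabla\widetilde F_r|\le CI_mr^m\qquad\text{in }B_{r/\tau},
\]
where $C$ does not depend on $m$.
\end{lem}

\begin{proof}
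We have
\[
\widetilde F_r(x)=\sum_{k\ge m}\int_{|y|>r}J(u(y))K_k(x,y)\d y-\sum_{k<m}\int_{|y|<r}J(u(y))K_k(x,y)\d y.
\]
In each of these integrals, $|y|^{-k}\le r^{m-k}|y|^{-m}$. So, the lemma follows from \eqref{eq:gegenbauer} and $\sum_k(1+k)^{a+1}\tau^{-k}<\infty$.
\end{proof}

We fix $N_*=N_*(n,s,p,q)$ so large that
\begin{equation}\label{eq:Nstar}
qN_*>L+1,\quad\delta qN_*>2ps,\quad(p-q)N_*>p^2s,\quad(\nu-q+1)N_*>ps+1,
\end{equation}
and also $\min\{p-2,q\}N_*>ps$ if $p>2$. If $\cO>N_*$, then $I_m<\infty$ for every finite $m\le(q-1)\cO+1$. For $p>2$, we also have $\int|u|^{p-2}K\d y<\infty$, by H\"older's inequality on dyadic annuli.

\begin{lem}\label{lem:moments}
If $N_*<\cO\le\infty$, then $P_k=0$ for all integers $0\le k<(q-1)\cO$.
\end{lem}

\begin{proof}
We take $\tau=2$ and argue by induction on $k$, with constants depending on $k$. Assume that $P_j=0$ for $j<k$, and choose $\alpha\in(N_*,\cO)$ with $k<(q-1)\alpha$. By Lemma~\ref{lem:tail},
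\[
\Theta(r)\le Cr^k,\qquad F_{r_2}=P_k+O(r^{k+1})\quad\text{in }B_{r_3}.
\]
Since $E(r)\le Cr^{n+q\alpha}$, it follows that $M(r)\le Cr^{n+\alpha+k}$.

Let $\varphi\in C_0^\infty(\cC\cap B_{1/8})$, and test \eqref{eq:weak} with $\varphi_r:=\varphi(\cdot/r)$. The right-hand side is $O(r^{n+(q-1)\alpha})=o(r^{n+k})$. By Lemma~\ref{lem:cacc}, the part of $\cE(u,\varphi_r)$ over $B_{r_2}\times B_{r_2}$ is bounded by
\[
[v]^{p-1}[\varphi_r]\le Cr^{n-ps+(\alpha+k)\frac{p-1}p}=o(r^{n+k}),
\]
because $(p-1)\alpha-k>(p-q)\alpha>p^2s$. By \eqref{eq:taylor1}, the remaining part equals
\[
-2\int\varphi_rF_{r_2}\d x+O\Bigl(r^{-ps}\int_{B_r}|u|^{p-1}\d x+\iota\int_{B_r}|u|\d x\int|u|^{p-2}K\d y\Bigr).
\]
By \eqref{eq:holder} and \eqref{eq:Nstar}, the last error is $O(r^{n+\nu\alpha-ps}+r^{n+\alpha})=o(r^{n+k})$. Dividing by $r^{n+k}$ and letting $r\to0$, we get $\int\varphi P_k\d x=0$. Thus, the polynomial $P_k$ vanishes on an open set, and so $P_k=0$.
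\end{proof}

The last lemma is the moment argument of \cite{G}, which goes back to Riesz \cite{Ri}. We include the short proof.

\begin{lem}\label{lem:determinacy}
Let $w$ be a measurable function with $\int e^{1/|y|}|w|K\d y<\infty$. If $\int w\,\partial^\alpha K\d y=0$ for all multi-indices $\alpha$, then $w=0$ a.e.
\end{lem}

\begin{proof}
Let $Q(y)=|y|^{2j}Y(y)$, where $Y$ is a homogeneous harmonic polynomial of degree $l$. For $\beta>n$, we have
\begin{align*}
\Delta|y|^{-\beta}&=\beta(\beta+2-n)|y|^{-\beta-2},\\
Y(\partial)|y|^{-\beta}&=(-1)^l\beta(\beta+2)\cdots(\beta+2l-2)\,Y(y)|y|^{-\beta-2l}.
\end{align*}
Hence, $Q(\partial)K$ is a nonzero multiple of $K(y)\,Q(y/|y|^2)$. Such $Q$ span all polynomials. Therefore, the image of the signed measure $wK\d y$ under $y\mapsto y/|y|^2$ has vanishing moments of all orders. It also has a finite exponential moment, so its Fourier transform is real analytic on $\R^n$ and has zero Taylor series at the origin. Thus, the measure is zero.
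\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:source} and \ref{thm:absorption}]
\emph{Step 1: the order is finite.} Assume that $\cO=\infty$, and fix $\tau$ by $\tau^{10}=1+\delta$. This is possible because $\delta$ does not depend on $\tau$. By Lemma~\ref{lem:moments}, all $P_k$ vanish. Set
\[
\ell:=2ps+2(a+1),\qquad\Lambda_0:=L+1+\frac{q(a+1)}\nu.
\]
Suppose that $N\ge\Lambda_0+\ell/\delta$ and
\begin{equation}\label{eq:induction}
E(t)\le At^N\quad\text{for }0<t\le R,\qquad A\ge r_*^{-N}.
\end{equation}
We claim that \eqref{eq:induction} also holds with $N,A$ replaced by
\begin{equation}\label{eq:recursion}
N':=(1+\delta)N-\ell,\qquad A':=C_2N^2\tau^{5N'}A^{1+\delta},
\end{equation}
where $C_2\ge1$ does not depend on $N$ or $A$.

Let $m:=\nu N/q-a-1\ge0$. By \eqref{eq:holder} and \eqref{eq:Im}, we have $I_m\le CNA^{\nu/q}$. So, Lemma~\ref{lem:tail} and H\"older's inequality give
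\[
T(t)\le CNt^{-a-1}(At^N)^{\frac{1+\nu}q}.
\]
Recall that $\frac{1+\nu}q\ge1+\delta$ and $\delta\le1$. Hence, for a large constant $C_1\ge32^\ell$,
\begin{equation}\label{eq:Y}
\cR(t)\le Y(t):=C_1N^2t^{-\ell}(At^N)^{1+\delta}=C_1N^2A^{1+\delta}t^{N'}\qquad\text{if }At^N\le1.
\end{equation}
Let $0<r\le\tau^5R$, so that $r\le32$. If $Y(r)\le1$, then $Ar^N\le1$, and thus $r\le r_*$. Moreover, \eqref{eq:Y} holds for all $t\le r$ and gives $M(t)^{1+\delta}\le\cR(t)\le1$. So, Proposition~\ref{prop:improve} yields $E(\tau^{-5}r)\le CY(r)$. If $Y(r)>1$, the same bound holds because $E\le|B_1|$. Since also $A'\ge r_*^{-N'}$, the claim is proved.

Now, let $\Lambda_j:=(1+\delta)^j\Lambda_0$ and $N_j:=\Lambda_j+\ell/\delta$, so that $N_{j+1}=(1+\delta)N_j-\ell$. As $\cO=\infty$, \eqref{eq:induction} holds for $N_0$ and some $A_0$. By the claim, it holds for $N_j$ and constants $A_j$ satisfying
\[
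\frac{\log A_{j+1}}{\Lambda_{j+1}}\le\frac{\log A_j}{\Lambda_j}+5\log\tau+C\,\frac{1+j}{\Lambda_j}.
\]
The last terms are summable. Consequently, $A_j\le(C\tau^{5j})^{\Lambda_j}$ and
\[
E(t)\le(C\tau^{5j}t)^{\Lambda_j}\qquad\text{for all }j\ge0,\ 0<t\le R.
\]
For small $t$, choose the largest $j$ with $C\tau^{5j}t\le\frac12$. Then, $\Lambda_j\ge\tau^{10j}\ge ct^{-2}$, and we arrive at
\[
E(t)\le\exp(-c/t^2).
\]
By \eqref{eq:holder}, the function $w=J(u)$ satisfies $\int e^{1/|y|}|w|K\d y<\infty$. The coefficients of the polynomials $P_k$ are nonzero multiples of the integrals $\int w\,\partial^\alpha K\d y$. Hence, Lemma~\ref{lem:determinacy} gives $u=0$ a.e.\ in $\R^n$, which is a contradiction.

\emph{Step 2: proof of \eqref{eq:quant}.} Assume that $N_*<\cO<\infty$ and that $(q-1)\cO$ is not an integer. Let $k$ be the smallest integer above $(q-1)\cO$, and take $\tau=2$. By Lemmas~\ref{lem:tail} and \ref{lem:moments}, $\Theta(t)=O(t^k)$. Thus, for every $\alpha<\cO$, we have $T(t)=O(t^{n+\alpha+k})$, $M(t)=O(t^{n+q\alpha})$, and
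\[
\cR(t)=O\bigl(t^{n+\alpha+k}+t^{(1+\delta)(n+q\alpha)-2ps}\bigr).
\]
If $\alpha$ is close to $\cO$, both exponents are larger than $n+q\cO$, by the choice of $k$ and \eqref{eq:Nstar}. Then, Proposition~\ref{prop:improve} gives $E(t)=O(t^N)$ for some $N>n+q\cO$. This contradicts the definition of $\cO$ and completes the proof.
\end{proof}

\begin{rem}
The condition $s>\frac1q-\frac1p$ and the H\"older continuity of $g$ are used only in Proposition~\ref{prop:variation}. Hence, Theorem~\ref{thm:source} holds for all $0<s<1$ among solutions which satisfy the conclusion of that proposition. The condition $q<\frac p2$ is needed only because Lemma~\ref{lem:garding} is restricted to $p\le2$.
\end{rem}

\section{Eigenvalue problem}\label{sec:eigen}

\begin{proof}[Proof of Corollary~\ref{cor:eigen}]
We use three known facts. First, for $1<q\le p$, weak solutions in $V_0^{s,p}(\Omega|\R^n)$ of $(-\Delta_p)^su=\lambda|u|^{q-2}u$ are bounded, for every bounded open set $\Omega$, see \cite[Prop.~5.1, Rem.~5.2]{A}. Second, bounded weak solutions with a bounded right-hand side are locally H\"older continuous in $\Omega$, see \cite[Thm.~5.4]{IMS}. Third, they attain continuous exterior data at every boundary point which satisfies the Wiener criterion, see \cite[Prop.~3.3]{A}. The criterion holds at every point with an exterior cone, and so on the whole boundary of a $C^1$ or convex set.

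Hence, $u$ is a solution near every $x_0\in\Omega$ in the sense of Definition~\ref{def:solution}, and near every $x_0\in\partial\Omega$ if $\Omega$ is of class $C^1$ or convex. If \eqref{eq:range} holds, then $g(t)=\lambda|t|^{q-2}t$ satisfies the assumptions of Theorem~\ref{thm:source}. If $2<q\le p$, then $g(t)=o(t)$, and Theorem~\ref{thm:absorption}(ii) applies.
\end{proof}

\end{document}
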